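\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\op{\omega_{\rm p}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The finite-grid instability]
{On the finite-grid instability of momentum-conserving particle-in-cell schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the electrostatic momentum-conserving particle-in-cell method in dimension $d\leq3$, linearized about a homogeneous plasma. With the usual spline weights, the method is unstable when the grid does not resolve the Debye length. First, we prove that for a plasma at rest this is not forced by the conservation of momentum. An explicit five-point shape function, together with a fixed cut-off in the field solver, makes every isotropic nonincreasing equilibrium stable at every Debye length. For Maxwellians, stability persists under leapfrog time stepping, while in continuous time a wider shape function needs no cut-off at all. Then we characterize the one-dimensional schemes that are stable for all such equilibria, and we show that no shape function can handle a general drift.
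\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $d\in\{1,2,3\}$, and let the torus $(\R/N\Z)^d$ carry the grid of integer points. In the limit of infinitely many particles, the electrostatic momentum-conserving particle-in-cell (PIC) method reads
\begin{equation}
\label{PIC}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
\rho_j=\iint S(x-j)f\,\d x\,\d v,\\
\hat E(k)=-\i\,\Gamma(k)\hat\rho(k),\\
E(x)=\sum_j E_jS(x-j).
\end{cases}
\end{equation}
The third line relates the discrete Fourier transforms of the grid functions $E_j$ and $\rho_j$. The \emph{field solver} $\Gamma:\R^d\to\R^d$ is an odd, $2\pi$-periodic approximation of $k/|k|^2$, subject to
\begin{equation}
\label{SIGN}
k_i\Gamma_i(k)\geq0,\qquad k\in(-\pi,\pi]^d,\quad i=1,\dots,d.
\end{equation}
For instance, centered differences give $\Gamma_i(k)=\sin k_i/\sum_l4\sin^2(k_l/2)$. The weight $S(x)=S(x_1)\cdots S(x_d)$ is built from a \emph{shape function}, that is, a continuous, compactly supported, piecewise polynomial $S:\R\to\R$ with $\sum_jS(x-j)=1$. The customary choice is the B-spline of order $m\geq2$, whose Fourier transform is $(\sin(q/2)/(q/2))^m$. The same $S$ deposits the charge and interpolates the field, and $\Gamma$ is odd. Hence the total force $\sum_j\rho_jE_j$ vanishes, and momentum is conserved.

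For the Vlasov-Poisson system, an equilibrium which is a nonincreasing function of $|v|$ is stable \cite{GAR}. It has been known since the work of Langdon \cite{LAN} that \eqref{PIC} with spline weights does not inherit this property. The grid couples a wave number $k$ to its \emph{aliases}
$$k_p=k+2\pi p,\qquad p\in\Z^d,$$
and the coupling produces growing modes even for a Maxwellian at rest. This \emph{finite-grid instability} is severe when the Debye length $\lambda$ is small compared with the mesh size, which is why simulations usually resolve $\lambda$ even when this scale is physically irrelevant \cite{BL}. The energy-conserving variant of the method \cite{LEW} is stable for a plasma at rest whatever $\lambda$ is \cite{BC,LAN2}, but it does not conserve momentum. This leads to the following problem.

\smallskip
\emph{Is there a momentum-conserving scheme \eqref{PIC}, with $S$ and $\Gamma$ chosen once and for all, for which a plasma at rest is stable at every Debye length?}
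\smallskip

We answer in the affirmative. One such scheme uses the five-point shape function
\begin{equation}
\label{FIVE}
S(x)=\begin{cases}
\frac56-x^2 & |x|\leq\frac12,\\
\frac12\big(\frac32-|x|\big)^2-\frac16(|x|-1)\quad & \frac12\leq|x|\leq\frac32,\\
-\frac1{12}\big(\frac52-|x|\big) & \frac32\leq|x|\leq\frac52,\\
0&|x|\geq\frac52,
\end{cases}
\end{equation}
and a solver that discards the wave numbers above $\pi/2$ (Theorems \ref{MAIN} and \ref{LEAP}). For Maxwellians, a wider shape function works with every solver satisfying \eqref{SIGN} (Theorem \ref{NOCUT}).

The mechanism is best seen for $d=1$ and $0<k<\pi$. Each alias exchanges energy with the particles that resonate with it. The positive aliases $2\pi p+k$ damp the wave, whereas the negative ones $-(2\pi p-k)$ excite it. For a B-spline the negative member of each pair has the larger weight, being closer to the origin. Raising the order makes both weights smaller, but leaves them in the same order. The Fourier transform of \eqref{FIVE} is instead
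\begin{equation}
\label{FIVEHAT}
\hat S(q)=\Big(\frac{\sin(q/2)}{q/2}\Big)^3\Big(1+\frac{q\sin q}6\Big),
\end{equation}
and the last factor shifts the weight to the positive member.

All our results concern the linearization of \eqref{PIC}. They say nothing about nonlinear stability, or about the heating caused by a finite number of particles.

\subsection*{Comparison with the previous literature}
The dispersion relation used below, and its interpretation in terms of aliases, are due to Langdon \cite{LAN}; see also \cite{BL,HUA}. Simulations with linear weights suggest that the instability disappears when $\lambda$ exceeds about $0.3$ mesh sizes \cite{BM}, or about $0.15$ according to \cite{AWC}. The latter paper also finds that a differentiable interpolation or a higher-order solver does not remove it. Smoothing the field suppresses it in practice \cite{WAC}, with a smoothing length chosen according to $\lambda$. Methods that work directly with Fourier modes have no aliases \cite{ES}, but each particle then interacts with all the degrees of freedom of the field.

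The closest work is that of Barnes and Chac\'on \cite{BC}. They contrast the stability of energy-conserving schemes with the behavior of momentum-conserving ones, which they find unstable both for drifting and for stationary plasmas. We show that the second conclusion depends on the shape function, while the first does not (Proposition \ref{LONG}). We are not aware of an earlier momentum-conserving scheme with compactly supported weights that is stable at all Debye lengths.

\subsection*{Notation}
We set $\hat S(q)=\int S(x)\e^{-\i qx}\d x$, and
$$W(q)=|\hat S(q)|^2,\qquad H(q)=\frac{W(q)}{q^2}.$$
For $q\in\R^d$, the symbols $\hat S(q)$ and $W(q)$ stand for the products over the components. For every shape function, $\hat S$ is entire, $\hat S(0)=1$, $\hat S(2\pi p)=0$ for $p\neq0$, and all the derivatives of $\hat S$ are $O(q^{-2})$ on $\R$.

A \emph{monotone equilibrium} is a function
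$$f_0(v)=\int_{\R^{3-d}}\varphi(|(v,w)|)\,\d w,\qquad v\in\R^d,$$
where $\varphi\geq0$ is bounded and nonincreasing, and $\op^2=\int f_0\,\d v$ is finite. Here $\op$ is the plasma frequency. The \emph{Maxwellian at rest} with thermal speed $\sigma$ corresponds to a multiple of $\e^{-u^2/2\sigma^2}$, and its Debye length is $\lambda=\sigma/\op$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\section{The Linearized Problem}

\noindent
We linearize \eqref{PIC} about $f_0(v)$, and we fix $k\in(-\pi,\pi]^d$, $k\neq0$. Since $N$ is arbitrary, $k$ is treated as a continuous parameter. By the Poisson summation formula, the density $\rho_j=\rho(t)\e^{\i k\cdot j}$ generates the field
$$E(x)=-\i\,\Gamma(k)\rho(t)\sum_p\hat S(k_p)\e^{\i k_p\cdot x}.$$
Thus the perturbation $\sum_ph_p(v,t)\e^{\i k_p\cdot x}$ obeys
$$\partial_th_p+\i k_p\cdot v\,h_p=\i\rho\,\hat S(k_p)\,\Gamma(k)\cdot\nabla f_0,\qquad
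\rho=\sum_p\overline{\hat S(k_p)}\int h_p\,\d v.$$
Solving the first equation, we arrive at the Volterra equation
\begin{equation}
\label{VOLT}
\rho(t)+\int_0^tK(t-s)\rho(s)\,\d s=\rho_*(t),
\end{equation}
with kernel
\begin{equation}
\label{KER}
K(t)=\sum_pW(k_p)\,(\Gamma(k)\cdot k_p)\,t\hat f_0(k_pt).
\end{equation}
The source $\rho_*$ is the density of the freely streaming initial perturbation. It does not depend on $f_0$, and $\rho_*'\in L^1(0,\infty)$ for smooth rapidly decaying data.

We call the mode $k$ \emph{stable} if, for every $\rho_*$ of class $C^1$,
\begin{equation}
\label{EST}
|\rho(t)|\leq|\rho_*(0)|+\int_0^t|\rho_*'(s)|\,\d s,\qquad\forall t\geq0.
\end{equation}
This bound is uniform in $k$, $N$ and $f_0$. We call the mode \emph{unstable} if the dielectric function
$$\varepsilon(\omega)=1+\int_0^\infty K(t)\e^{\i\omega t}\,\d t$$
has a zero with $\Im\omega>0$. In that case
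$$h_p=\e^{-\i\omega t}\,\frac{\hat S(k_p)\,\Gamma(k)\cdot\nabla f_0}{k_p\cdot v-\omega}$$
is an exponentially growing solution.

For a monotone equilibrium, the formula for the radial Fourier transform in $\R^3$ gives
$$t\hat f_0(qt)=\frac{4\pi}{|q|^3}\int_0^\infty\nu\,\varphi(\nu/|q|)\sin\nu t\,\d\nu.$$
Consequently,
\begin{equation}
\label{REP}
K(t)=\int_0^\infty\frac{\sin\nu t}\nu\,\mu(\nu)\,\d\nu,\qquad
\varepsilon(\omega)=1+\int_0^\infty\frac{\mu(\nu)}{\nu^2-\omega^2}\,\d\nu,
\end{equation}
where
$$\mu(\nu)=4\pi\nu^2\sum_pW(k_p)\,\frac{\Gamma(k)\cdot k_p}{|k_p|^3}\,\varphi(\nu/|k_p|).$$
Note that $\int|\mu|\leq\op^2\sum_pW(k_p)|\Gamma(k)\cdot k_p|<\infty$. The next lemma is the classical energy argument for kernels of positive type (cf.\ \cite{GLS}).

\begin{lemma}
\label{ENERGY}
If $\mu\geq0$, the mode $k$ is stable.
\end{lemma}

\begin{proof}
Let $y_\nu$ solve $y_\nu''+\nu^2y_\nu=\rho$ with null initial data. By \eqref{REP}, equation \eqref{VOLT} becomes $\rho+\int y_\nu\,\mu\,\d\nu=\rho_*$. The functions $y_\nu'$ and $\nu y_\nu$ are bounded by $\int_0^t|\rho|$, so the energy
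$${\mathsf E}(t)=|\rho(t)|^2+\int_0^\infty\big(|y_\nu'(t)|^2+\nu^2|y_\nu(t)|^2\big)\mu(\nu)\,\d\nu$$
is finite. Moreover,
$${\mathsf E}'=2\Re\Big[\bar\rho\Big(\rho'+\int_0^\infty y_\nu'\,\mu\,\d\nu\Big)\Big]
=2\Re[\bar\rho\rho_*']\leq2\sqrt{\mathsf E}\,|\rho_*'|.$$
An integration yields \eqref{EST}.
\end{proof}

The sign of $\mu$ is decided by one-dimensional sums. For a scalar $k\in(-\pi,\pi]$, $k\neq0$, and a bounded function $\psi$, we put
$$D_k[\psi]=\sum_{p\in\Z}\sgn(k_p)H(k_p)\psi(|k_p|),$$
and $D_0=0$. This quantity is odd in $k$ and vanishes at $k=\pi$. Let $p'$ collect the components of $p\in\Z^d$ other than $p_i$. Expanding $\Gamma(k)\cdot k_p$, we find
\begin{equation}
\label{SPLIT}
\mu(\nu)=4\pi\nu^2\sum_{i=1}^d\Gamma_i(k)\sum_{p'}W_{p'}\,D_{k_i}[\psi],
\qquad W_{p'}=\prod_{l\neq i}W(k_l+2\pi p_l).
\end{equation}
Here
\begin{equation}
\label{PSI}
\psi(q)=\frac{q^3}{R^3}\,\varphi(\nu/R),\qquad R=\sqrt{q^2+r^2},\qquad r^2=\sum_{l\neq i}(k_l+2\pi p_l)^2.
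\end{equation}
The function $\psi$ is nonnegative and nondecreasing on $(0,\infty)$. In view of \eqref{SIGN}, to prove $\mu\geq0$ it is enough to show that $D_{|k_i|}[\psi]\geq0$ whenever $\Gamma_i(k)\neq0$.

\section{Stability at Every Debye Length}

\noindent
Our main results are the following.

\begin{theorem}
\label{MAIN}
For every $k_*\in(0,\pi)$ there is a shape function with this property: if the solver satisfies \eqref{SIGN} and
\begin{equation}
\label{CUT}
\Gamma_i(k)=0\quad\text{whenever}\quad|k_i|>k_*,
\end{equation}
then all the modes of all the monotone equilibria are stable. For $k_*=\pi/2$, one can take the function \eqref{FIVE}.
\end{theorem}

\begin{theorem}
\label{NOCUT}
There is a shape function such that, for every solver satisfying \eqref{SIGN}, all the modes of all the Maxwellians at rest are stable.
\end{theorem}

Neither the shape function nor the solver depends on the density or on the temperature. We will see in Section \ref{GROW} that Theorem \ref{MAIN} is false for $k_*=\pi$. The shape function of Theorem \ref{NOCUT} is very wide, and its role is to show that Maxwellians can be stabilized by the weights alone.

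We begin with \eqref{FIVE}. Denoting by $B$ the centered quadratic B-spline, this function equals
$$B(x)+\tfrac1{12}\big[B'(x-1)-B'(x+1)\big].$$
Hence \eqref{FIVEHAT} holds, and $S$ is a shape function.

\begin{lemma}
\label{PAIR}
Let $S$ be given by \eqref{FIVE}. If $0<k\leq\pi/2$ and $q=2\pi p$ with $p\geq1$, then
$$c\,k^7q^{-7}\leq H(q+k)-H(q-k)\leq C\,k^7q^{-7}.$$
\end{lemma}

\begin{proof}
Setting $x=\frac16\sin k$, we have
$$H(q+k)-H(q-k)=\frac{(2\sin(k/2))^6\,(a-b)(a+b)}{(q^2-k^2)^8},$$
where
$$a=[1+x(q+k)](q-k)^4,\qquad b=[1-x(q-k)](q+k)^4.$$
Expanding,
\begin{align*}
a-b&=2xq(q^2-k^2)(q^2+3k^2)-8qk(q^2+k^2),\\
a+b&=2(q^4+6q^2k^2+k^4)-2xk(q^2-k^2)(3q^2+k^2).
\end{align*}
Thus $|a-b|\leq Ckq^5$ and $|a+b|\leq Cq^4$. Since $3k^2\leq q^2$, we have $(q^2-k^2)(q^2+3k^2)\geq q^2(q^2+k^2)$. Using also $x\geq k/(3\pi)$ and $4\leq q^2/\pi^2$, we get
$$a-b\geq2q(q^2+k^2)(xq^2-4k)\geq2\Big(\frac1{3\pi}-\frac1{\pi^2}\Big)kq^5.$$
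Finally, as $xk\leq\pi/12$,
$$a+b\geq2q^4(1-3xk)\geq2\Big(1-\frac\pi4\Big)q^4.$$
Both constants are positive, because $3<\pi<4$.
\end{proof}

To go beyond $\pi/2$ we use the family
\begin{equation}
\label{FAM}
\hat S(q)=\Big(\frac{\sin(q/2)}{q/2}\Big)^{n+2}(1+\beta q\sin q)^n,
\end{equation}
with $\beta>0$ and $n\geq\max\{3,3\pi\beta\}$ an integer. The corresponding $S$ is a finite combination of integer translates of the B-spline of order $n+2$ and of its first $n$ derivatives. Hence it is a shape function.

\begin{lemma}
\label{PAIR2}
Let $S$ be given by \eqref{FAM}, and let $k\in(0,\pi)$ satisfy $\beta\sin k\geq k/\pi^2$. Then $H(q+k)\geq H(q-k)$ for all $q=2\pi p$ with $p\geq1$.
\end{lemma}

\begin{proof}
Call $x=\beta\sin k$, $u=k/q$ and $M=1+3/n\leq2$. The claim is equivalent to
$$\frac{1+xk+xq}{|1+xk-xq|}\geq\Big(\frac{1+u}{1-u}\Big)^M.$$
The left-hand side equals $(1+w)/(1-w)$, where $w$ is the smaller of the number $z=xq/(1+xk)$ and its reciprocal. By convexity $\artanh(Mu)\geq M\artanh u$, so it suffices to check that $w\geq Mu$. The inequality $1/z\geq Mu$ amounts to $(M-1)xk\leq1$, which follows from $n\geq3\pi\beta$. The inequality $z\geq Mu$ amounts to $x(q^2-Mk^2)\geq Mk$, which follows from $q^2-Mk^2\geq2\pi^2$ and $x\geq k/\pi^2$.
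\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If $k_*=\pi/2$ we take \eqref{FIVE}. In general, we take \eqref{FAM} with $\beta=k_*/(\pi^2\sin k_*)$. Since $k/\sin k$ is increasing, the two lemmas give $H(q+k)\geq H(q-k)$ for all $k\in(0,k_*]$ and $q\in\{2\pi,4\pi,\dots\}$. As $\psi$ is nonnegative and nondecreasing,
\begin{equation}
\label{EVEN}
D_k[\psi]=H(k)\psi(k)+\sum_{q=2\pi,4\pi,\dots}\big[H(q+k)\psi(q+k)-H(q-k)\psi(q-k)\big]\geq0.
\end{equation}
By \eqref{SIGN}, \eqref{SPLIT} and \eqref{CUT} we conclude that $\mu\geq0$, and Lemma \ref{ENERGY} applies.
\end{proof}

Near $k=\pi$ the terms of \eqref{EVEN} are no longer nonnegative. There we pair the aliases around the odd multiples of $\pi$, and we exploit the Gaussian form of $\psi$.

\begin{proof}[Proof of Theorem \ref{NOCUT}]
We take \eqref{FAM} with $n=10\beta$, where $\beta$ is a large integer to be fixed. We have to prove that $D_k[\psi]\geq0$ for all $k\in(0,\pi)$ and all
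$$\psi(q)=\frac{q^3}{(q^2+r^2)^{3/2}}\,\e^{-E(q)},\qquad E(q)=\frac b{q^2+r^2},\qquad b>0,\ r\geq0.$$
If $\beta\sin k\geq k/\pi^2$, this follows from Lemma \ref{PAIR2} and \eqref{EVEN}. Otherwise $k>\pi/2$ and $x=\beta\sin k<1/\pi$. Writing $k=\pi-\delta$, we then have
$$\beta\delta/2\leq x\leq\beta\delta\leq1/2,$$
and
$$D_k[\psi]=\sum_{q=\pi,3\pi,\dots}P(q),\qquad P(q)=H(q-\delta)\psi(q-\delta)-H(q+\delta)\psi(q+\delta),$$
where
\begin{equation}
\label{HODD}
H(q\mp\delta)=(2\cos(\delta/2))^{2n+4}\,\frac{(1-x\delta\pm xq)^{2n}}{(q\mp\delta)^{2n+6}}.
\end{equation}

We first estimate the single terms. Put $L=n\beta/2$ and $z=xq/(1-x\delta)$. Since $q\geq\pi$ and $2\beta\delta\leq1$,
$$z\geq\frac{\beta\delta q}2\geq\frac{\beta\delta}q,\qquad\frac1z\geq\frac1{2\beta\delta q}\geq\frac{\beta\delta}q.$$
Therefore
$$\log\frac{H(q-\delta)}{H(q+\delta)}\geq4n\min\{z,1/z\}\geq\frac{8L\delta}q.$$
Next, let $t(q)=bq^2/(q^2+r^2)^2$, and note that $t\leq E\leq b/q^2$. We have $(\log\psi)'(q)\leq(3+2t(q))/q$. As $\delta/q\leq1/(2\pi\beta)$, for $\beta$ large this gives
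$$\log\frac{\psi(q+\delta)}{\psi(q-\delta)}\leq(7+5t(q))\frac\delta q,$$
and also $E(q)/2\leq E(q\pm\delta)\leq2E(q)$. We say that $q$ is \emph{good} if $t(q)\leq L$, and \emph{bad} otherwise. The two logarithmic estimates entail
\begin{align}
\label{GOOD}
P(q)&\geq\frac\delta{2q}\,H(q-\delta)\psi(q-\delta)&&\text{if $q$ is good},\\
\label{BAD}
-P(q)&\leq(7+5E(q))\frac\delta q\,H(q-\delta)\psi(q+\delta)&&\text{if $q$ is bad}.
\end{align}

We now split the odd multiples of $\pi$ into chains $\{q_0,3q_0,9q_0,\dots\}$, with $q_0/\pi$ not divisible by $3$. We show that each chain has a nonnegative sum. Let $q_*$ be the first element of the chain with $q_*^2\geq9b/L$. Then $q_*$ is good and $E(q_*)\leq L/9$. Let $q$ be a bad element of the chain. Since $q^2<b/L$, we have $q=3^{-j}q_*$ with $j\geq2$, and the minimality of $q_*$ gives $q_*^2<81b/L$. Hence
$$E(q)^2=t(q)\,\frac b{q^2}>9^{j-2}L^2.$$
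In particular $E(q)>L$. The factor $q^3(q^2+r^2)^{-3/2}$ being nondecreasing, we get
$$\frac{\psi(q+\delta)}{\psi(q_*-\delta)}\leq\e^{-E(q)/2+2L/9}\leq\e^{-E(q)/4}.$$
Besides, by \eqref{HODD},
$$\frac{H(q-\delta)}{H(q_*-\delta)}\leq\Big(\frac{q_*-\delta}{q-\delta}\Big)^{2n+6}\leq4^{j(2n+6)}.$$
Comparing \eqref{BAD} at $q$ with \eqref{GOOD} at $q_*$, and using $E(q)>3^{j-2}n\beta/2$, we obtain
$$\frac{-P(q)}{P(q_*)}\leq2\cdot3^j\,4^{j(2n+6)}(7+5E(q))\,\e^{-E(q)/4}
\leq C\exp\Big(Cjn-\frac{3^{j-2}n\beta}{16}\Big).$$
The right-hand side does not depend on $k,b,r$, and its sum over $j\geq2$ is less than $1$ once $\beta$ is large enough. Thus $P(q_*)$ outweighs all the bad terms of its chain, and $D_k[\psi]\geq0$.
\end{proof}

\begin{remark}
The kernel \eqref{KER} is additive in $f_0$. Hence the theorems also cover several species at rest, and Theorem \ref{NOCUT} covers mixtures of Maxwellians, such as the kappa distributions.
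\end{remark}

\begin{remark}
For a Maxwellian and $k\cdot\Gamma(k)>0$, the proofs give $\mu(\nu)>0$ for all $\nu>0$. Then $\varepsilon$ has no real zeros either. Since $K\in L^1(0,\infty)$, the Paley-Wiener theorem \cite[Chapter 2]{GLS} shows that \eqref{VOLT} has an integrable resolvent. In particular, $\rho(t)\to0$ whenever $\rho_*(t)\to0$.
\end{remark}

\section{The Case of the Leapfrog Scheme}

\noindent
In practice time is discretized as well. The leapfrog scheme with step $\tau$ alternates the kicks $v\mapsto v+\tau E(x)$ with free flights of duration $\tau$. The computation leading to \eqref{VOLT} now gives
\begin{equation}
\label{DISC}
\rho^n+\tau\sum_{l=1}^nK(l\tau)\rho^{n-l}=\rho_*^n,
\end{equation}
and the dielectric function is replaced by
$$\varepsilon_\tau(z)=1+\tau\sum_{l\geq1}K(l\tau)z^l.$$
Sampling creates aliases in time, which can also excite the wave. They turn out to be harmless under two conditions on the step, neither of which restricts the Debye length.

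\begin{theorem}
\label{LEAP}
Let $S$ be given by \eqref{FIVE}. Assume \eqref{SIGN}, \eqref{CUT} with $k_*=\pi/2$, and $|k||\Gamma(k)|\leq3$ on $(-\pi,\pi]^d$. There is an absolute constant $\delta_0>0$ such that, for every Maxwellian at rest with
$$\op\tau\leq\delta_0\qquad\text{and}\qquad\sigma\tau\leq\delta_0,$$
and for every $k$, the function $\varepsilon_\tau$ has no zeros in $|z|\leq1$. In particular, the solution to \eqref{DISC} is summable whenever $\rho_*^n$ is.
\end{theorem}

The bound on $\Gamma$ holds for the centered difference solver. We prove the theorem by treating low and high frequencies separately.

\begin{lemma}
\label{LOW}
There are absolute constants $\theta_0\in(0,\pi)$ and $\delta_1>0$ such that, if $\sigma\tau\leq\delta_1$ and $k\cdot\Gamma(k)>0$, then $\Im\varepsilon_\tau(\e^{\i\theta})>0$ for $0<\theta\leq\theta_0$.
\end{lemma}

\begin{proof}
By the Poisson summation formula and \eqref{REP},
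$$\Im\varepsilon_\tau(\e^{\i\theta})=\sum_{l\in\Z}I\Big(\frac{\theta+2\pi l}\tau\Big),\qquad
I(\omega)=\int_0^\infty K(t)\sin\omega t\,\d t.$$
The function $I$ is odd, and $I(\omega)=\pi\mu(\omega)/2\omega$ for $\omega>0$. We put $y=\omega/\sigma$, and we decompose $I$ according to \eqref{SPLIT} and \eqref{EVEN}. It is enough to consider a single index $i$ with $\kappa=|k_i|\in(0,\pi/2]$. Its contribution is a nonnegative multiple of $J_0(y)+J(y)$, where
\begin{align*}
J_0(y)&=y\sum_{p'}W_{p'}H(\kappa)\psi(\kappa),\\
J(y)&=y\sum_{p'}W_{p'}\sum_{q=2\pi,4\pi,\dots}\big[H(q+\kappa)\psi(q+\kappa)-H(q-\kappa)\psi(q-\kappa)\big],
\end{align*}
and $\psi(q)=(q/R)^3\e^{-y^2/2R^2}$, with $R$ as in \eqref{PSI}. The multiple is positive for at least one $i$. These functions must be summed over the points $y+lY$, with
$$Y=\frac{2\pi}{\sigma\tau},\qquad y=\frac{\theta Y}{2\pi}.$$

The sum for $J_0$ is nonnegative. Indeed, $\sum_l(y+lY)\e^{-(y+lY)^2/2R^2}$ is a negative multiple of the derivative of the $Y$-periodic heat kernel, and the latter decreases on $[0,Y/2]$.

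All the brackets in $J$ are nonnegative. Keeping only $p'=0$, for which $W_{p'}\geq c$ and $r\leq2\pi$, we infer from Lemma \ref{PAIR} that
\begin{equation}
\label{BELOW}
J(y)\geq c\,\kappa^7y\sum_qq^{-7}\e^{-y^2/2q^2}\geq c\,\kappa^7y(1+y)^{-6},\qquad y>0.
\end{equation}
To bound $J'$, note that $\Psi=\partial_y(y\psi)$ satisfies
$$|\Psi|+q|\partial_q\Psi|\leq C(q/R)^3\e^{-cy^2/R^2}.$$
Using Lemma \ref{PAIR} and $H(q-\kappa)\leq C\kappa^6q^{-6}$, we find
$$|J'(y)|\leq C\kappa^7\sum_{p'}\sum_qW_{p'}\,q^{-4}R^{-3}\e^{-cy^2/R^2}.$$
Here $W_{p'}q^{-4}\leq C\prod_l(1+|p_l|)^{-4}$, where $q=2\pi p_i$, and $R$ is comparable to $\ell=\max_l|p_l|$. For fixed $\ell$, these products add up to at most $C\ell^{-4}$. Therefore
\begin{equation}
\label{ABOVE}
|J'(y)|\leq C\kappa^7\sum_{\ell\geq1}\ell^{-7}\e^{-cy^2/\ell^2}\leq C\kappa^7y^{-6},\qquad y\geq1.
\end{equation}
Since $J$ is odd, for $0<y\leq Y/2$ and $Y\geq2$ the estimates \eqref{BELOW} and \eqref{ABOVE} give
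\begin{align*}
\sum_{l\in\Z}J(y+lY)&=J(y)+\sum_{l\geq1}\big[J(lY+y)-J(lY-y)\big]\\
&\geq\kappa^7y\big[c(1+y)^{-6}-CY^{-6}\big].
\end{align*}
As $(1+y)/Y=(\sigma\tau+\theta)/2\pi$, this is positive when $\sigma\tau$ and $\theta$ are small.
\end{proof}

\begin{lemma}
\label{HIGH}
For $0<\theta\leq\pi$ we have $|\varepsilon_\tau(\e^{\i\theta})-1|\leq C(\op\tau/\theta)^2$.
\end{lemma}

\begin{proof}
Let $a(s)=s\,\e^{-\eta^2s^2/2}$ with $\eta>0$. For $|z|=1$,
$$(1-z)^2\sum_{l\geq1}a(l)z^l=a(1)z+\sum_{l\geq1}[a(l+1)-2a(l)+a(l-1)]z^{l+1}.$$
The right-hand side is bounded by $1+\int_0^\infty|a''|$, which does not depend on $\eta$. Choosing $\eta=\sigma\tau|k_p|$ and recalling \eqref{KER}, we get
$$|\varepsilon_\tau(\e^{\i\theta})-1|\leq C\,\frac{\op^2\tau^2}{\theta^2}\,|\Gamma(k)|\sum_pW(k_p)|k_p|.$$
By \eqref{FIVEHAT}, the last sum does not exceed $C|k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LEAP}]
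If $k\cdot\Gamma(k)=0$, then $K=0$ by \eqref{SIGN} and \eqref{SPLIT}, so we assume $k\cdot\Gamma(k)>0$. By Lemma \ref{HIGH}, we can fix $\delta_0\leq\delta_1$ in such a way that
$$|\varepsilon_\tau(\e^{\i\theta})-1|\leq\tfrac12\min\{1,\tan(\theta_0/2)\},\qquad\theta_0\leq\theta\leq\pi.$$
Since $\int_0^\pi\sin l\theta\,\cot(\theta/2)\,\d\theta=\pi$ for all $l\geq1$, Lemma \ref{LOW} yields
$$\varepsilon_\tau(1)=1+\frac1\pi\int_0^\pi\Im\varepsilon_\tau(\e^{\i\theta})\cot(\theta/2)\,\d\theta\geq\frac12.$$
Hence $\varepsilon_\tau(\e^{\i\theta})\notin(-\infty,0]$ for $0\leq\theta\leq\pi$, and by conjugation for all $\theta$. The argument principle shows that there are no zeros in the closed disc. The last assertion follows from Wiener's lemma, the sequence $K(l\tau)$ being summable.
\end{proof}

\section{Growing Modes}
\label{GROW}

\noindent
In this final section we take $d=1$, and we show that the restrictions in Theorem \ref{MAIN} cannot be removed. For $k\in(0,\pi)$ and $Q>0$, we introduce the tail sums
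$$T_k(Q)=\sum_{|k_p|\geq Q}\sgn(k_p)H(k_p).$$

\begin{theorem}
\label{CRIT}
Let $S$ be any shape function, and let $k\in(0,\pi)$ with $\Gamma(k)>0$. If $T_k(Q)\geq0$ for all $Q>0$, the mode $k$ is stable for every monotone equilibrium. Otherwise, it is unstable for some monotone equilibrium.
\end{theorem}

\begin{proof}
When $\varphi$ is the indicator function of $[0,1]$, we have
$$\mu(\nu)=\mu_1(\nu):=4\pi\nu^2\,\Gamma(k)\,T_k(\nu).$$
Every $\varphi$ is a superposition of dilates of this one, so the first claim follows from Lemma \ref{ENERGY}.

Let now $T_k(Q)<0$. We may suppose that $Q\neq|k_p|$ for all $p$. Then $\mu_1$ is a polynomial near $Q$, and
$$\chi(\omega)=\int_0^\infty\frac{\mu_1(\nu)}{\nu^2-\omega^2}\,\d\nu$$
extends analytically from the upper half-plane across $Q$, with $\Im\chi(Q)=\pi\mu_1(Q)/2Q<0$. Assume by contradiction that the mode is never unstable. Then $1+a\chi$ has no zeros in the upper half-plane for any $a>0$. Being an open map, $\chi$ omits $(-\infty,0]$, so $\Re\sqrt\chi$ is a positive harmonic function. By the Harnack inequality, $y^2\chi(\i y)$ is bounded below by a positive constant for $y\geq1$. Letting $y\to\infty$, we learn that $A=\int\mu_1>0$.

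We now superpose a cold component and a small warm one:
$$\varphi=\frac{Q^2}{A\eta^3}\,{\bf1}_{[0,\eta]}+a\,{\bf1}_{[0,1]}.$$
As $\eta\to0$, the dielectric function converges locally uniformly in the upper half-plane to
$$1-\frac{Q^2}{\omega^2}+a\chi(\omega).$$
For small $a>0$, this function has the zero $Q-\frac12aQ\chi(Q)+O(a^2)$, whose imaginary part is positive. By the Hurwitz theorem the mode is unstable for small $\eta$, a contradiction.
\end{proof}

\begin{corollary}
For every shape function, each mode $k<\pi$ close enough to $\pi$ with $\Gamma(k)>0$ is unstable for some monotone equilibrium. For a B-spline, this is true of each $k\in(0,\pi)$ with $\Gamma(k)>0$.
\end{corollary}

\begin{proof}
Let $s\geq0$ be the least order of vanishing of $\hat S$ at the positive odd multiples of $\pi$, attained at $q_0$. At every such multiple $q$, the Taylor formula gives
$$H(q\pm\delta)=a_q\delta^{2s}+O(q^{-2}\delta^{2s+1}),$$
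with $a_{q_0}>0$. For $k=\pi-\delta$ and $\delta$ small, it follows that
$$T_k(q_0)=-H(q_0+\delta)+\sum_{q>q_0}[H(q-\delta)-H(q+\delta)]=-a_{q_0}\delta^{2s}+O(\delta^{2s+1})<0.$$
For a B-spline, $T_k(2\pi-k)$ is an alternating series with strictly decreasing terms, the first of which is negative.
\end{proof}

We conclude with the long waves of a Maxwellian $f_0$ of mean velocity $U$. The first statement below is a rigorous form of the weak long-wave instability found in \cite{LAN}. It shows that a cut-off alone does not cure the B-splines, even when the Debye length is well resolved. The second one shows that the plasma must be at rest with respect to the grid, up to exceptional velocities.

\begin{proposition}
\label{LONG}
Assume that $k\Gamma(k)\to1$ as $k\to0$. All sufficiently small $k>0$ are unstable in each of the following cases.
\begin{itemize}
\item[(i)] $S$ is the B-spline of order $m$, $U=0$, and $2\pi\sqrt{2m+2}\,\lambda>1$.
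\item[(ii)] $S$ is any shape function, and $U$ lies outside a finite set, depending on $S$, $\op$ and $\sigma$, and contained in $\{|U|\leq\op/2\pi\}$.
\end{itemize}
\end{proposition}

\begin{proof}
From \eqref{KER},
$$\varepsilon(\omega)=1+\Gamma(k)\sum_pW(k_p)\int\frac{f_0'(v)}{\omega-k_pv}\,\d v.$$
This function extends to an entire one, which we write as $\varepsilon_1+\i\varepsilon_2$, with $\varepsilon_1$ and $\varepsilon_2$ entire and real on $\R$. Namely,
$$\varepsilon_2(\omega)=-\pi\Gamma(k)\sum_pW(k_p)\,\frac{f_0'(\omega/k_p)}{|k_p|}.$$
We let $k\to0$, with $\omega$ in the discs $|\omega\mp\op|\leq\op/4$. There the terms $p\neq0$ contribute $O(k)$ to $\varepsilon$. The term $p=0$ tends uniformly to $-\op^2/\omega^2$, by the usual asymptotics of the plasma dispersion function, and its contribution to $\varepsilon_2$ is exponentially small. Thus $\varepsilon_1$ has a simple real zero near each of the points $\pm\op$, with derivative tending to $\pm2/\op$. Suppose that $\varepsilon_2=k^a(G+o(1))$ uniformly on the discs, for some $a>0$. Then $\varepsilon$ has zeros $\omega_\pm$ with
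\begin{equation}
\label{RATE}
\Im\omega_\pm=\mp\frac{\op}2\,k^a\big(G(\pm\op)+o(1)\big).
\end{equation}

In case (i), pairing the indices $p$ and $-p$ we find $a=2m$ and
$$G(\omega)=\frac{2\pi\omega}{\sigma^2}\sum_{q=2\pi,4\pi,\dots}\frac{\partial}{\partial q}\big[q^{-2m-2}f_0(\omega/q)\big].$$
At $\omega=\op$, each derivative has the sign of $(\lambda q)^{-2}-(2m+2)$, which is negative. Hence $\Im\omega_+>0$.

In case (ii), let $s\geq1$ be the least order of vanishing of $\hat S$ at the points $2\pi p\neq0$, and put $a_p=|\hat S^{(s)}(2\pi p)/s!|^2=a_{-p}$. Then $a=2s-1$ and
$$G(\omega)=-\pi\sum_{p\neq0}a_p\,\frac{f_0'(\omega/2\pi p)}{2\pi|p|}.$$
This function is even. By \eqref{RATE}, one of the two zeros lies in the upper half-plane as soon as $G(\op)\neq0$. If $|U|>\op/2\pi$, all the numbers $f_0'(\op/2\pi p)$ have the sign of $U$, so that $G(\op)\neq0$. Being analytic in $U$, the quantity $G(\op)$ has only finitely many real zeros.
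\end{proof}

\begin{remark}
For linear weights ($m=2$), case (i) applies to all $\lambda\geq0.065$, with growth rates of order $k^4$. Hence the values reported in \cite{AWC,BM} mark the point where the instability becomes too weak to be observed, and they are not stability thresholds on long grids.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AWC}
L.C. Adams, G.R. Werner and J.R. Cary,
{\it Grid instability growth rates for explicit, electrostatic momentum- and energy-conserving particle-in-cell algorithms},
arXiv:2503.13697.

\bibitem{BC}
D.C. Barnes and L. Chac\'on,
{\it Finite spatial-grid effects in energy-conserving particle-in-cell algorithms},
Comput. Phys. Commun. {\bf 258} (2021), 107560.

\bibitem{BL}
C.K. Birdsall and A.B. Langdon,
{\it Plasma physics via computer simulation},
McGraw-Hill, New York, 1985.

\bibitem{BM}
C.K. Birdsall and N. Maron,
{\it Plasma self-heating and saturation due to numerical instabilities},
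J. Comput. Phys. {\bf 36} (1980), 1--19.

\bibitem{ES}
E.G. Evstatiev and B.A. Shadwick,
{\it Variational formulation of particle algorithms for kinetic plasma simulations},
J. Comput. Phys. {\bf 245} (2013), 376--398.

\bibitem{GAR}
C.S. Gardner,
{\it Bound on the energy available from a plasma},
Phys. Fluids {\bf 6} (1963), 839--840.

\bibitem{GLS}
G. Gripenberg, S.-O. Londen and O. Staffans,
{\it Volterra integral and functional equations},
Cambridge University Press, Cambridge, 1990.

\bibitem{HUA}
C.-K. Huang, Y. Zeng, Y. Wang, M.D. Meyers, S. Yi and B.J. Albright,
{\it Finite grid instability and spectral fidelity of the electrostatic particle-in-cell algorithm},
Comput. Phys. Commun. {\bf 207} (2016), 123--135.

\bibitem{LAN}
A.B. Langdon,
{\it Effects of the spatial grid in simulation plasmas},
J. Comput. Phys. {\bf 6} (1970), 247--267.

\bibitem{LAN2}
A.B. Langdon,
{\it ``Energy-conserving'' plasma simulation algorithms},
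J. Comput. Phys. {\bf 12} (1973), 247--268.

\bibitem{LEW}
H.R. Lewis,
{\it Energy-conserving numerical approximations for Vlasov plasmas},
J. Comput. Phys. {\bf 6} (1970), 136--141.

\bibitem{WAC}
G.R. Werner, L.C. Adams and J.R. Cary,
{\it Suppressing grid instability and noise in particle-in-cell simulation by smoothing},
preprint (2025).

\end{thebibliography}

\end{document}
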